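\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FLT}[2]{\mathcal{FL}^{#1}{#2}\mathrm{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\NExpTime}{\textsc{NExpTime}}

\title{Short Proofs for the Fluted Fragment with Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pratt-Hartmann and Tendera proved that the fluted fragment has the finite model
property in the presence of one transitive relation, and is undecidable in the
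presence of three. We give short, self-contained proofs of both results. The
first proof builds a finite model directly from a given model, and saves an
exponential in the original size bound. The second uses just two transitive
relations, two variables and no equality, and applies to finite satisfiability
as well. It thus settles the case which those authors left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A first-order formula is \emph{fluted} if, informally, each of its atoms lists
the most recently quantified variables, in the order of their quantification.
For instance, `Every editor sends some manuscript to every referee' has the
fluted rendering
\[
\forall x_1(\mathrm{editor}(x_1)\to\exists x_2(\mathrm{manuscript}(x_2)\wedge
\forall x_3(\mathrm{referee}(x_3)\to\mathrm{sends}(x_1,x_2,x_3)))).
\]
The usual axiom of transitivity is not fluted, since it contains the atom
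$r(x_1,x_3)$, which skips a variable.

The fluted fragment, $\FL$, originates in work of Quine~\cite{Quine} and owes
its present definition to Purdy~\cite{Purdy}. It has the finite model property.
Pratt-Hartmann, Szwast and Tendera~\cite{PST} showed that satisfiability for its
$m$-variable part is $\lfloor m/2\rfloor$-\NExpTime-hard and, for $m\ge3$, in
$(m-2)$-\NExpTime.

Our subject is the extension of $\FL$ in which some binary predicates must be
interpreted as transitive relations. This was introduced by Pratt-Hartmann and
Tendera~\cite{PT19}, who obtained two principal results. With one transitive
relation, every satisfiable $m$-variable formula has a model of $(m+1)$-tuply
exponential size. With three, or with two and equality, satisfiability is
undecidable even for $m=2$. The journal version~\cite{PT22} gives an
$m$-\NExpTime{} bound for one transitive relation with equality, and extends
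undecidability for three relations to finite satisfiability. Counting quantifiers
are added in~\cite{PT23}: the finite model property survives with one transitive
relation, while two give undecidability. For two transitive relations with
neither equality nor counting, decidability is left open in~\cite{PT19,PT22},
and we know of no later solution. By comparison, full two-variable logic is
undecidable with two transitive relations~\cite{Kazakov,Kieronski}, and a recent
preprint of Michaliszyn~\cite{Michaliszyn} shows it decidable with one.

The proof of the finite model property in~\cite{PT19} passes through two normal
forms, a calculus of certificates, and two elimination lemmas based on
resolution; resolution is used again in~\cite{PT22}. We replace all this by two
lemmas. One shrinks a coloured transitive relation, by a one-line definition. The
other lets each tuple of the new domain imitate a tuple of the old model. The
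resulting models are of $m$-tuply exponential size (Theorem~\ref{th:one}).

The undecidability proof in~\cite{PT19} forces a grid, using a zig-zag path,
thirty-six colours and a long case analysis. We do not force a grid. Instead, we
write a computation along a single path, and check it on side branches. A branch
is never used again after its check, so transitivity has no opportunity to
create unwanted interactions between checks. This is why the verification is
short, and also why two relations are enough (Theorem~\ref{th:two}).

Several ingredients are borrowed. Recording the colours of an element's
successors, and keeping separate copies for positive and negative witnesses, are
ideas of~\cite{PT19}; the relation we put on these copies is a variant of the
transitive filtration of modal logic~\cite{BRV}. Our types are versions of
Hintikka's constituents, applied to fluted logic by Purdy~\cite{Purdy}, and our
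map on tuples is essentially a fluted bisimulation in the sense of Bednarczyk and
Jaakkola~\cite{BJ}. Multiplying the domain to make room for witnesses occurs
in~\cite{PST,PT19}. In the undecidability proof, we follow~\cite{PT19} in copying
selected edges from one transitive relation to another. The nested edges which
result resemble those in undecidability proofs for grammar logics~\cite{BGM}, and
comparing parts of a word by means of two heads is a classical
device~\cite{Rosenberg}.

\section{Preliminaries}\label{sec:prelim}

Signatures are relational and may contain proposition letters. Equality is not
available. The sets $\FL^{[k]}$, for $k\ge0$, are the smallest sets of formulas
such that:
(i) $p(x_{k-r+1},\dots,x_k)\in\FL^{[k]}$ for every predicate $p$ of arity
$r\le k$;
(ii) Boolean combinations of members of $\FL^{[k]}$ are in $\FL^{[k]}$;
(iii) $\exists x_{k+1}\psi$ and $\forall x_{k+1}\psi$ are in $\FL^{[k]}$ whenever
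$\psi\in\FL^{[k+1]}$.
Their union is $\FL$. We evaluate a formula of $\FL^{[k]}$ at a $k$-tuple, which
supplies the values of $x_1,\dots,x_k$.

We write $\FLT{m}{n}$ for the logic of fluted formulas with at most $m$
variables in which $n$ distinguished binary predicates must denote transitive
relations. When considering the (finite) satisfiability of such a formula $\phi$,
we may renumber its variables and existentially quantify the free ones. We
therefore assume that $\phi\in\FL^{[0]}$ and that its variables are among
$x_1,\dots,x_m$. The length of $\phi$ is $\|\phi\|$.

The empty tuple is $\varepsilon$, and $\bar a^-$ is the result of deleting the
first entry of a non-empty tuple $\bar a$. Given a binary relation, we call $b$ a
\emph{successor} of $a$ if $(a,b)$ belongs to it, and a \emph{non-successor} of
$a$ otherwise.

\section{Fluted logic with one transitive relation}\label{sec:one}

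We first make the transitive relation finite, and then interpret all the other
predicates.

\subsection{Coloured transitive relations}

\begin{lemma}\label{lma:shrink}
Let $t$ be a transitive relation on a non-empty set $A$, and let $\chi$ map $A$
onto a finite set $K$ of colours. There exist a set $D$ with
$|D|\le 2|K|\cdot3^{|K|}$, a transitive relation $T$ on $D$ and a map
$g\colon D\to A$ such that, if each $d\in D$ is given the colour of $g(d)$, then
every colour occurs in $D$, and for all $d\in D$ and $\kappa\in K$:
\begin{enumerate}
\item[(i)] $d$ has a successor of colour $\kappa$ if and only if $g(d)$ has one;
\item[(ii)] $d$ has a non-successor of colour $\kappa$ if and only if $g(d)$ has
one.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in A$, let $P_0(a)$ be the set of colours \emph{all} of whose elements are
successors of $a$, and $P_1(a)$ the set of colours \emph{some} of whose elements
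are. Thus $P_0(a)\subseteq P_1(a)$. Write $a\succeq a'$ if
$P_j(a)\supseteq P_j(a')$ for both $j=0$ and $j=1$. Since $t$ is transitive,
$(a,a')\in t$ implies $a\succeq a'$.

Let $R\subseteq A$ contain one representative for each value taken by the triple
$(\chi(a),P_0(a),P_1(a))$. Then $|R|\le|K|\cdot3^{|K|}$, and every colour occurs
in $R$. Put $D=R\times\{0,1\}$ and $g(a,i)=a$, and define
\[
(a,i)\mathrel{T}(a',j)\quad\Longleftrightarrow\quad
a\succeq a'\ \text{ and }\ \chi(a')\in P_j(a).
\]
If $(a,i)\mathrel{T}(a',j)\mathrel{T}(a'',l)$, then $a\succeq a''$ and
$\chi(a'')\in P_l(a')\subseteq P_l(a)$. So $T$ is transitive. Now fix $d=(a,i)$.

(i) Every successor of $d$ has its colour in $P_1(a)$. Conversely, if $a$ has a
successor of colour $\kappa$, with representative $a'$, then $a\succeq a'$, and
so $(a',1)$ is a successor of $d$ of colour $\kappa$.

(ii) If $\kappa\in P_0(a)$, then every $a'\in R$ of colour $\kappa$ is a
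successor of $a$, whence both $(a',0)$ and $(a',1)$ are successors of $d$. If
$\kappa\notin P_0(a)$, take any $a'\in R$ of colour $\kappa$; then $(a',0)$ is a
non-successor of $d$.
\end{proof}

\subsection{The logics $\FLT{m}{1}$}

Fix $m\ge2$, an $\FLT{m}{1}$-sentence $\phi$ with distinguished predicate $\ft$,
and a model $\fA$ of $\phi$. For $0\le k\le m$, let $\Phi_k$ consist of the
subformulas of $\phi$ occurring in the scope of exactly $k$ quantifiers, together
with all atoms of $\FL^{[k]}$ whose predicate is $\ft$ or occurs in $\phi$. Thus
$\Phi_k\subseteq\FL^{[k]}$ and $|\Phi_k|=O(\|\phi\|)$. For $\bar a\in A^k$, let
$\Phi(\bar a)$ be the set of formulas in $\Phi_k$ true of $\bar a$. We define the
\emph{type} of a non-empty tuple by downward recursion on its length:
\[
\tp(\bar a)=
\begin{cases}
\Phi(\bar a) & \text{if } m-1\le|\bar a|\le m,\\
(\Phi(\bar a),\ext(\bar a)) & \text{if } 1\le|\bar a|\le m-2,
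\end{cases}
\qquad\text{where}\quad
\ext(\bar a)=\{\tp(\bar aa)\mid a\in A\}.
\]
Let $\Theta_k$ be the finite set of types of $k$-tuples. For tuples of equal
length, $\bar a\sim\bar a'$ means that they have the same type.

Apply Lemma~\ref{lma:shrink} to $\ft^\fA$, colouring each element by its type, to
obtain $D$, $T$ and $g$. Our new domain is
\[
B=D\times\Theta_2\times\dots\times\Theta_m.
\]
Write $b^{(k)}$ for the $k$th coordinate of $b\in B$, and put
$T_B=\{(b,b')\mid b^{(1)}\mathrel{T}b'^{(1)}\}$. This relation is transitive. For
$k\ge2$, the coordinate $b^{(k)}$ is a request: when $b$ is the last entry of a
$k$-tuple, it asks that this tuple be given the type $b^{(k)}$. We shall grant
the request whenever it is compatible with the choices made for shorter tuples.

\begin{lemma}\label{lma:tuples}
There is a map $h$, sending $B^k$ into $A^k$ for each $k\le m$, such that:
\begin{description}
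\item[(H1)] $h(\bar b)^-\sim h(\bar b^-)$ whenever $2\le|\bar b|\le m$;
\item[(H2)] $h(bb')\in\ft^\fA$ if and only if $(b,b')\in T_B$;
\item[(H3)] $\{\tp(h(\bar bb))\mid b\in B\}=\ext(h(\bar b))$ whenever
$|\bar b|<m$.
\end{description}
\end{lemma}

\begin{proof}
Fix a well-ordering of $A$. We define $h$ on $B^k$ by induction on $k$, ensuring
also that
\begin{equation}\tag{$*$}
\text{the image of a $k$-tuple depends on its last entry $b$ only through }
b^{(1)},\dots,b^{(k)}.
\end{equation}
Set $h(\varepsilon)=\varepsilon$ and $h(b)=g(b^{(1)})$. Since every colour occurs
in $D$, (H3) holds for $\bar b=\varepsilon$.

Suppose $h$ has been defined on tuples of length at most $k$, where $1\le k<m$.
Fix $\bar b\in B^k$ and let $\bar a=h(\bar b)$. Say that $a\in A$ \emph{matches}
$b\in B$ if
\[
\bar a^-a\sim h(\bar b^-b)
\]
and, in the case $k=1$, also
$\bar aa\in\ft^\fA\Leftrightarrow\bar bb\in T_B$. We claim that every $b$ is
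matched by some $a$, and that every $a$ matches some $b$. For $k=1$, this is
precisely (i) and (ii) of Lemma~\ref{lma:shrink}. For $k\ge2$, the tuples
$\bar a^-$ and $h(\bar b^-)$ have the same type by (H1), and their length is at
most $m-2$. So the definition of types and (H3) give
\[
\ext(\bar a^-)=\ext(h(\bar b^-))=\{\tp(h(\bar b^-b))\mid b\in B\},
\]
which is the claim.

Now put $h(\bar bb)=\bar aa$, where $a$ is the least element which matches $b$
and satisfies $\tp(\bar aa)=b^{(k+1)}$; if there is no such element, let $a$ be
the least one matching $b$. Conditions (H1) and (H2) hold because $a$ matches
$b$. By $(*)$, the set of elements matching $b$ depends only on
$b^{(1)},\dots,b^{(k)}$, so $(*)$ holds for $k+1$. In (H3), the inclusion
$\subseteq$ is immediate. For the converse, take any $a\in A$ and any $b$ which
it matches, and reset $b^{(k+1)}$ to $\tp(\bar aa)$. Then $a$ still matches $b$,
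and hence $\tp(h(\bar bb))=\tp(\bar aa)$.
\end{proof}

\begin{theorem}\label{th:one}
For every $m\ge2$, each satisfiable $\FLT{m}{1}$-formula $\phi$ has a model whose
size is at most $m$-tuply exponential in $\|\phi\|$. In particular, $\FL$ with
one transitive relation has the finite model property, and satisfiability for
$\FLT{m}{1}$ is in $m$-\NExpTime.
\end{theorem}

\begin{proof}
With the above notation, define a structure $\fB$ on $B$ by letting an $r$-ary
predicate hold of $\bar b\in B^r$ just when it holds of $h(\bar b)$ in $\fA$. By
(H2), $\ft^\fB$ is the transitive relation $T_B$. We show by structural induction
that, for all $\psi\in\Phi_k$ and $\bar b\in B^k$,
\[
\fB\models\psi[\bar b]\quad\Longleftrightarrow\quad\fA\models\psi[h(\bar b)].
\]
Let $\psi$ be an atom with predicate $p$ of arity $r$. If $r=0$ or $r=k$, this is
the definition of $\fB$. Otherwise, by (H1), $p$ holds of the last $r$ entries of
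$h(\bar b)$ if and only if it holds of the last $r$ entries of $h(\bar b^-)$, and
we conclude by induction on $k$. The Boolean cases are trivial. If
$\psi=\exists x_{k+1}\theta$, then $\fB\models\psi[\bar b]$ if and only if
$\fA\models\theta[h(\bar bb)]$ for some $b$. As the type of a $(k+1)$-tuple
determines whether it satisfies $\theta$, (H3) shows this to be equivalent to
$\fA\models\psi[h(\bar b)]$. The universal quantifier is dual. Taking
$\psi=\phi$, we get $\fB\models\phi$.

The sets $\Theta_m$ and $\Theta_{m-1}$ are of at most exponential size, and
$|\Theta_k|\le2^{|\Phi_k|+|\Theta_{k+1}|}$ for $1\le k\le m-2$. Hence every
$|\Theta_k|$ is at most $(m-1)$-tuply exponential, so that $|D|$ and $|B|$ are at
most $m$-tuply exponential. To decide satisfiability, guess a structure within
this bound and check transitivity and $\phi$. For fixed $m$, the check takes time
polynomial in $\|\phi\|$ and the size of the structure.
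\end{proof}

\section{Fluted logic with two transitive relations}\label{sec:two}

This section is devoted to the following result.

\begin{theorem}\label{th:two}
The satisfiability and finite satisfiability problems for $\FLT{2}{2}$ are both
undecidable, even if all predicates other than the two transitive ones are unary.
\end{theorem}

We consider deterministic Turing machines $M$ with tape cells $0,1,2,\dots$,
started at cell $0$ of a blank tape, in a non-halting state, and never moving off
the tape. A machine may accept, reject or run for ever. We use the standard fact
that no decidable set contains all the accepting machines and none of the
rejecting ones (see, e.g.,~\cite{Rogers}). It therefore suffices to compute from
$M$ a sentence $\eta_M$ which has a finite model if $M$ accepts, and no model if
$M$ rejects.

\subsection{Computations as sequences of labels}

We begin with a routine encoding. Let $\Gamma$ be the set of possible contents of
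a cell: a tape symbol, possibly paired with a state to mark the head. Regard a
halting configuration as repeating for ever. At time $k$, the cells beyond $k$
are blank and unvisited; let $w_k\in\Gamma^{k+1}$ list the contents of cells
$0,\dots,k$. The next content of a cell is a function
$\delta(\alpha,\beta,\gamma)\in\Gamma$ of its present content $\beta$ and the
contents $\alpha$ and $\gamma$ of its left and right neighbours, with cell $-1$
counted as blank. Extend $\delta$ to a new symbol $\#$ by reading $\#$ as blank,
and reading $\gamma$ as blank too if $\beta=\#$. In the word
\[
\#\,w_0\,\#\,w_1\,\#\,w_2\,\#\cdots,
\]
applying $\delta$ to the three-letter windows centred on the successive letters
of $w_k\#$ then produces $w_{k+1}$.

A \emph{label} is a tuple
$\sigma=(\alpha,\beta,\gamma,\pi)\in(\Gamma\cup\{\#\})^3\times\{0,1\}$ in which
$\beta$ does not contain the rejecting state. We call $\beta$ its \emph{letter}
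and $\pi$ its \emph{parity}. It is \emph{opening} if $\alpha=\#$, and
\emph{final} if $\beta$ contains the accepting state. For a second label
$\tau=(\alpha',\beta',\gamma',\pi')$, say that:
\begin{itemize}
\item $\tau$ \emph{follows} $\sigma$ if $\alpha'=\beta$, $\beta'=\gamma$, and
$\pi'\neq\pi\Leftrightarrow\beta=\#$;
\item $\sigma$ \emph{clashes with} $\tau$ if $\pi'\ne\pi$, and either
$\beta'\ne\delta(\alpha,\beta,\gamma)$ or $\beta=\#\ne\gamma'$.
\end{itemize}
A \emph{run} is a sequence of labels $\sigma_0\sigma_1\cdots$ which starts with
$\iota=(\#,w_0,\#,0)$, in which each label follows its predecessor, and which is
either infinite or ends with a final label. Each opening label starts a new
\emph{row}; parity is thus constant within rows and alternates between them. The
\emph{column} of an index is its position in its row. Rows and columns are
numbered from $0$. A run is \emph{correct} if no label clashes with the label in
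the same column of the next row, where that exists.

\begin{lemma}\label{lma:runs}
If $M$ accepts, there is a finite correct run. If $M$ rejects, there is no
correct run.
\end{lemma}

\begin{proof}
If $M$ accepts, list the windows of the word displayed above, giving parity
$k\bmod 2$ to those centred in $w_k\#$, and stop at the first final label. This
is a finite correct run.

Now take any correct run. We claim that the letters of row $k$ spell $w_k\#$, or
a prefix of it if the run ends there. For $k=0$, this is forced by $\iota$.
Suppose it holds for $k$, and that row $k+1$ exists. Since there are no clashes,
the letters in columns $0,\dots,k+1$ of that row are those of $w_{k+1}$, for as
long as the run lasts. None of them is $\#$, so no new row starts. Moreover, the
label in column $k+1$ has third component $\#$, so the next letter, if any, is
$\#$. This proves the claim. If $M$ rejects, no $w_k$ contains the accepting
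state, so the run is infinite. But then one of its letters contains the rejecting
state, contrary to the definition of a label.
\end{proof}

\subsection{The sentence $\eta_M$}

We use transitive predicates $\ft_1$ and $\ft_2$, unary predicates $U_\sigma$,
$V_\sigma$, $C_\sigma$, $S_\sigma$ for each label $\sigma$, and three more unary
predicates $E$, $F$, $O$. Writing $x,y$ for $x_1,x_2$, define the fluted
sentences
\begin{align*}
\wit_i(P,Q)&:=\forall x(P(x)\to\exists y(\ft_i(x,y)\wedge Q(y))),\\
\cpy_{ij}(P,Q)&:=\forall x(P(x)\to\forall y(\ft_i(x,y)\to(Q(y)\to\ft_j(x,y)))).
\end{align*}
The conjuncts of $\eta_M$ fall into six groups, in which $\sigma$ and $\tau$
range over labels. The first group generates a path, the \emph{spine}, carrying a
run. The second attaches a side branch, or \emph{probe}, at each position of the
run.
\begin{enumerate}
\item[(1)] $\exists x\,U_\iota(x)$; \ $\wit_1(U_\sigma,V_\sigma)$; \ and, for
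non-final $\sigma$,
$\wit_2(V_\sigma,\bigvee_{\tau\text{ follows }\sigma}U_\tau)$.
\item[(2)] $\wit_2(V_\tau,C_\tau)$, \ $\wit_2(C_\tau,S_\tau)$, \
$\wit_1(S_\tau,F)$, \ $\wit_2(F,E)$, \ $\wit_1(E,F)$.
\end{enumerate}
Think of an edge from the spine to a probe as a head resting on the spine. The
first element of a probe \emph{collects} heads from the current and preceding
rows. The second \emph{selects} those resting on the current label, or on a label
which clashes with it.
\begin{enumerate}
\item[(3)] $\cpy_{21}(V_\sigma,C_\tau)$; \ and $\cpy_{12}(U_\sigma,C_\tau)$,
unless $\sigma$ is opening and differs in parity from $\tau$.
\item[(4)] $\cpy_{21}(V_\sigma,S_\tau)$, if $\sigma=\tau$ or $\sigma$ clashes
with $\tau$.
\end{enumerate}
As the probe advances, the selected heads move backwards in unison
(Fig.~\ref{fig:step}). We forbid two of them to reach the beginnings of the two
rows at the same moment.
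\begin{enumerate}
\item[(5)] $\cpy_{21}(V_\sigma,E)$; \ and, for non-opening $\sigma$,
$\cpy_{12}(U_\sigma,F)$.
\item[(6)] For opening $\sigma$, \
$\forall x(U_\sigma(x)\to\forall y(\ft_1(x,y)\to(F(y)\to\pm O(y))))$, where
$\pm O$ is $O$ if $\sigma$ has parity $1$, and $\neg O$ otherwise.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,xscale=2.4,yscale=1.6]
\node at (-0.8,1) {spine};
\node at (-0.8,0) {probe};
\node (a) at (0,1) {$v_{q-1}$};
\node (b) at (1,1) {$u_q$};
\node (c) at (2,1) {$v_q$};
\node (d) at (2,0) {$e_i$};
\node (e) at (1,0) {$f_i$};
\node (f) at (0,0) {$e_{i+1}$};
\draw[->] (a) -- node[above] {$\ft_2$} (b);
\draw[->] (b) -- node[above] {$\ft_1$} (c);
\draw[->] (d) -- node[below] {$\ft_1$} (e);
\draw[->] (e) -- node[below] {$\ft_2$} (f);
\draw[->] (c) -- node[right] {$\ft_1$} (d);
\draw[->,dashed] (b) -- node[right] {$\ft_1,\ft_2$} (e);
\draw[->,dashed] (a) -- node[right] {$\ft_2,\ft_1$} (f);
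\end{tikzpicture}
\caption{A head moves from $q$ to $q-1$. Each dashed edge arises in one relation
by transitivity, and is copied to the other by (5).}
\label{fig:step}
\end{figure}

\begin{lemma}\label{lma:sound}
If $\eta_M$ has a model, there is a correct run.
\end{lemma}

\begin{proof}
In any model, (1) yields a run $\sigma_0\sigma_1\cdots$ and elements $u_q$ and
$v_q$, satisfying $U_{\sigma_q}$ and $V_{\sigma_q}$ respectively, with
\[
u_0\xrightarrow{\ft_1}v_0\xrightarrow{\ft_2}u_1\xrightarrow{\ft_1}v_1
\xrightarrow{\ft_2}\cdots.
\]
Suppose that $\sigma_p$ clashes with $\sigma_n$, where $p<n$ lie in column $j$ of
consecutive rows. By (2), there is a path
\[
v_n\xrightarrow{\ft_2}c\xrightarrow{\ft_2}e_0\xrightarrow{\ft_1}f_0
\xrightarrow{\ft_2}e_1\xrightarrow{\ft_1}f_1\xrightarrow{\ft_2}\cdots
\]
in which $c$ satisfies $C_{\sigma_n}$, $e_0$ satisfies $S_{\sigma_n}$, the other
$e_i$ satisfy $E$, and the $f_i$ satisfy $F$. (None of these elements need be
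distinct.)

If $p<q\le n$ and $\sigma_q$ is opening, then $\sigma_q$ has the parity of
$\sigma_n$. So for all $q$ with $p<q\le n$, using (3) and transitivity in turn,
\[
\ft_2(v_q,c)\Rightarrow\ft_1(v_q,c)\Rightarrow\ft_1(u_q,c)\Rightarrow
\ft_2(u_q,c)\Rightarrow\ft_2(v_{q-1},c).
\]
Hence $\ft_2(v_p,c)$ holds as well as $\ft_2(v_n,c)$. By transitivity and (4), we
obtain $\ft_1(v_p,e_0)$ and $\ft_1(v_n,e_0)$. Next, whenever $\sigma_q$ is not
opening, transitivity and (5) give
\[
\ft_1(v_q,e_i)\Rightarrow\ft_1(u_q,f_i)\Rightarrow\ft_2(u_q,f_i)\Rightarrow
\ft_2(v_{q-1},e_{i+1})\Rightarrow\ft_1(v_{q-1},e_{i+1}).
\]
Applying this $j$ times, and transitivity once more, we reach
$\ft_1(u_{p-j},f_j)$ and $\ft_1(u_{n-j},f_j)$. But $\sigma_{p-j}$ and
$\sigma_{n-j}$ are opening labels of opposite parities. By (6), $f_j$ satisfies
both $O$ and $\neg O$, a contradiction.
\end{proof}

\begin{lemma}\label{lma:complete}
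If there is a finite correct run, then $\eta_M$ has a finite model.
\end{lemma}

\begin{proof}
Let the run be $\sigma_0\cdots\sigma_N$. Take distinct spine elements $u_q,v_q$
for $0\le q\le N$ and, separately for each $n\le N$, a probe consisting of new
elements $c$ and $e_i,f_i$ for $0\le i\le N+1$. Give each element just the one
unary predicate it had in the preceding proof; $O$ will be interpreted later. The
\emph{path edges} are
\[
u_q\xrightarrow{\ft_1}v_q\xrightarrow{\ft_2}u_{q+1},\qquad
c\xrightarrow{\ft_2}e_0,\qquad
e_i\xrightarrow{\ft_1}f_i\xrightarrow{\ft_2}e_{i+1}.
\]
Here $e_{N+2}$ means $e_{N+1}$, so that each probe ends in a loop. Pairs
involving the non-existent elements $u_{N+1}$ and $v_{-1}$ are omitted
throughout.

Consider the probe for $n$. Let $W$ be the set of indices $q\le n$ lying in the
row of $n$ or in the preceding row, if there is one. The positions of the heads
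after $i$ steps are given by
\[
X_0=\{q\in W\mid\sigma_q=\sigma_n\text{ or }\sigma_q\text{ clashes with }
\sigma_n\},\qquad
X_{i+1}=\{q-1\mid q\in X_i,\ \sigma_q\text{ not opening}\}.
\]
Note that $X_i=\emptyset$ for $i>N$. The only further edges are the following
\emph{cross edges}, where $i\ge0$:
\[
\begin{array}{lll@{\qquad}ll}
\ft_1: & \{u_q,v_q\}\times\{c\} & (q\in W), &
\{u_q,v_q\}\times\{e_i,f_i\} & (q\in X_i);\\[3pt]
\ft_2: & \{v_q,u_{q+1}\}\times\{c,e_0\} & (q\in W\cup\{-1\}), &
\{v_q,u_{q+1}\}\times\{f_i,e_{i+1}\} & (q\in X_{i+1}).
\end{array}
\]

No two path edges of the same relation can be composed. Nor can two cross edges,
as they all lead from the spine to a probe. In each product displayed, the left
factor is closed under predecessors, and the right factor under successors, along
the path edges of the relation concerned. Hence $\ft_1$ and $\ft_2$ are
transitive.

Groups (1) and (2) hold thanks to the path edges and the cross edge
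$\ft_2(v_n,c)$, which is present since $n\in W$. The remaining groups speak only
of cross edges, so we may check them on the probe for a fixed $n$.
\begin{enumerate}
\item[(3)] If $\ft_2(v_q,c)$, then $q\in W$, so $\ft_1(v_q,c)$. If
$\ft_1(u_q,c)$, then again $q\in W$. Unless $q$ opens the row preceding that of
$n$, which is the excepted case, we have $q-1\in W\cup\{-1\}$, so $\ft_2(u_q,c)$.
\item[(4)] If $\ft_2(v_q,e_0)$, then $q\in W$. If also $\sigma_q$ equals or
clashes with $\sigma_n$, then $q\in X_0$, so $\ft_1(v_q,e_0)$.
\item[(5)] If $\ft_2(v_q,e_{i+1})$, then $q\in X_{i+1}$, so
$\ft_1(v_q,e_{i+1})$. If $\ft_1(u_q,f_i)$ and $\sigma_q$ is not opening, then
$q-1\in X_{i+1}$, so $\ft_2(u_q,f_i)$.
\item[(6)] We have $\ft_1(u_q,f_i)$ just when $q\in X_i$. So $O$ can be
interpreted at $f_i$ as required, unless $X_i$ contains the first indices of both
rows meeting $W$. In that event, $X_0$ contains the index $p'$ in column $i$ of
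the earlier row, and the index $n'$ in column $i$ of the later row. Labels which
clash have different parities, so the definition of $X_0$ shows that
$\sigma_{n'}=\sigma_n$ and that $\sigma_{p'}$ clashes with $\sigma_n$. This
contradicts the correctness of the run.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The sentence $\eta_M$ is computable from $M$. By
Lemmas~\ref{lma:runs}--\ref{lma:complete}, it has a finite model if $M$ accepts,
and no model if $M$ rejects. A decision procedure for either problem would
therefore separate the accepting machines from the rejecting ones.
\end{proof}

Every quantifier in $\eta_M$ is guarded by an atom. Since a formula is not
obliged to mention equality or a third distinguished predicate, we obtain in
particular both undecidability theorems of~\cite{PT19}.

\begin{corollary}
For every $n\ge2$, satisfiability and finite satisfiability are undecidable for
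the guarded sentences of $\FLT{2}{n}$, whether or not equality is allowed.
\end{corollary}

\section{Conclusions}

Theorems~\ref{th:one} and~\ref{th:two} determine how many transitive relations
the equality-free fluted fragment can accommodate. With one, it has the finite
model property; with two, it is undecidable, already for guarded two-variable
sentences. Our reduction depends on the direction of the edges, and does not
reprove the variants in~\cite{PT19} in which some of the distinguished relations
are equivalences. It remains to determine the exact complexity of $\FLT{m}{1}$:
the $m$-\NExpTime{} bound of Theorem~\ref{th:one} agrees with that
of~\cite{PT22}, and is still some way from the $\lfloor m/2\rfloor$-\NExpTime{}
lower bound inherited from~\cite{PST}.

\end{document}
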